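# The exact temperature at which entanglement disappears in a strong staggered magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the thermal state of the infinite XX spin-½ chain in a strong staggered field is fully separable. The boundary is given by one explicit integral equation and does not depend on the uniform field. Below it a witness detects entanglement. On and above it we construct a decomposition into product states. The construction does not need integrability. For the XXZ model in a strong staggered field, on any bipartite lattice of bounded degree, we prove that there is a single separability transition, located at a zero of an $N\times N$ determinant, where $N$ is the number of spins.

---

Heat destroys entanglement, but the temperature at which it does so is rarely known. Witnesses bound it from below, decompositions into product states bound it from above, and the bounds seldom meet. They do meet for translation-invariant harmonic lattices [1], whose states are Gaussian, and for thermal graph states on trees [2], whose Hamiltonians have commuting terms.

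Hide, Son, Lawrie and Vedral [3] studied the XX chain with coupling $J$, uniform field $B$ and staggered field $b$. The region detected by their thermal witness shrinks with $b$ and vanishes above $b\approx0.56J$. At $T=0$, however, they found that $b$ enlarges the entangled region. They left open which behaviour an optimal witness would show at $T>0$.

Later work has improved both kinds of bound. Concurrence in the staggered chain was studied in [4]. Spin squeezing inequalities [5] and optimal covariance criteria [6] give stronger witnesses for uniform chains. In the other direction, local Gibbs states are fully separable at high temperature [7,8], and the best threshold valid for all Pauli Hamiltonians of a given degree is known [9]. Separability persists in fields up to order $T\ln(T/J)$ [10], and two-spin examples show that this order is right [11]. These results do not give the transition temperature of a particular noncommuting chain. In this paper we find it, exactly, for all sufficiently strong staggered fields.

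We work on a connected bipartite graph with $N\ge2$ sites and degree at most $D$. The two sublattices are called even and odd, and $(-1)^l=\pm1$ accordingly. Let

$$
H=-\frac J2\sum_{\langle lm\rangle}\left(\sigma^x_l\sigma^x_m+\sigma^y_l\sigma^y_m+\gamma\,\sigma^z_l\sigma^z_m\right)-\sum_l\left[B+(-1)^lb\right]\sigma^z_l , \tag{1}
$$

with $J>0$ and $b\ge0$, and let $\rho\propto e^{-\beta H}$ with $\beta=1/T$. The model of [3] is the open chain with $\gamma=0$. For that model define

$$
W=\frac{Je^{2\beta b}}{\pi}\int_0^\pi\frac{dk}{b+\lambda_k\coth(2\beta\lambda_k)},\qquad \lambda_k=\sqrt{b^2+J^2\cos^2k}. \tag{2}
$$

$W$ increases strictly from $0$ to $\infty$ with $\beta$, so $W=1$ at exactly one temperature $T_*(b)$. We call a state NPT if its partial transpose on the odd sites has a negative eigenvalue.

**Result 1 (XX chain).** The following hold for every $B$.

(a) For every $b\ge0$ and $0<T<T_*(b)$, all sufficiently long chains, and all sufficiently long blocks of the infinite chain, are NPT. Moreover, $T_*$ increases strictly with $b$.

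(b) There is an absolute constant $c_0$ such that, for $b\ge c_0J$ and $T\ge T_*(b)$, every open chain and every block of the infinite chain is fully separable.

Thus, for $b\ge c_0J$, the infinite chain is entangled **if and only if** $W>1$.

**Result 2 (any lattice).** For each $D$ and $\gamma$ there is a constant $c(D,\gamma)$ such that, when $b\ge c(D,\gamma)J$, every graph as above has a temperature $T_c$ with the following properties. For every $B$, the state $\rho$ is fully separable when $T\ge T_c$ and NPT when $0<T<T_c$. The temperature $T_c$ is the highest at which the matrix $M$ of Eq. (4) is singular.

*Entanglement* – A state is fully separable if it is a mixture of products of single-spin states. Its partial transpose $\rho^\Gamma$ on the odd sites is then positive [12]. Partial transposition maps the set of fully separable states onto itself.

The uniform field can be removed, as observed for negativities in [13]. It commutes with the rest of $H$, so

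$$
\rho(B)\propto V\rho(0)V,\qquad V=\bigotimes_le^{\beta B\sigma_l^z/2}.
$$

Conjugation by an invertible product operator changes neither full separability nor the NPT property. On finite graphs we therefore set $B=0$.

Let $|\emptyset\rangle$ be the Néel state with the even spins up. Let $|S\rangle$ be this state with the spins in $S$ flipped, multiplied by $-1$ for each odd site in $S$. Define $a_l^\dagger|S\rangle=|S\cup l\rangle$ for $l\notin S$, and zero otherwise, and put $n_l=a_l^\dagger a_l$. Up to a constant,

$$
H=H_0+H_z+J(P+P^\dagger), \tag{3}
$$

where

$$
H_0=2b\sum_ln_l,\qquad H_z=\frac{\gamma J}2\sum_{\langle lm\rangle}(1-2n_l)(1-2n_m),\qquad P=\sum_{\langle lm\rangle}a_l^\dagger a_m^\dagger .
$$

Our test uses only states with one flipped spin. Define the real symmetric $N\times N$ matrix

$$
M_{lm}=e^{2\beta b}\,\frac{\langle l|\rho^\Gamma|m\rangle}{\langle\emptyset|\rho|\emptyset\rangle}. \tag{4}
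$$

Its numerator is $\langle l|\rho|m\rangle$ for sites on the same sublattice and $\langle\{l,m\}|\rho|\emptyset\rangle$ otherwise. If $x\cdot Mx<0$ for some real vector $x$, then $\rho$ is NPT. The corresponding witness is $(|x\rangle\langle x|)^\Gamma$, with $|x\rangle=\sum_lx_l|l\rangle$.

*Diagonalization and the witness* – Consider the XX chain, with adjacency matrix $A$. The Jordan–Wigner transformation [14] turns $-H$ into a free-fermion Hamiltonian with one-particle matrix $h=JA+2b\,\mathrm{diag}((-1)^l)$. Put $K=e^{\beta h}$. The matrix element of $e^{-\beta H}$ between configurations with up spins on $U$ and $U'$ is proportional to the minor $\det K_{U,U'}$, and is zero if $|U|\ne|U'|$.

Split $K$ into even and odd blocks and define

$$
\widetilde K=\begin{pmatrix}K_{ee}^{-1}&-K_{ee}^{-1}K_{eo}\\ K_{oe}K_{ee}^{-1}&K_{oo}-K_{oe}K_{ee}^{-1}K_{eo}\end{pmatrix}.
$$

Cramer's rule and Schur's determinant formula give

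$$
M_{lm}=e^{2\beta b}(-1)^{\lceil|l-m|/2\rceil}\widetilde K_{lm}, \tag{5}
$$

except for $l$ even and $m$ odd, where $M_{lm}=M_{ml}$. The sign comes from reordering rows and columns and from our choice of basis.

The two terms of $h$ anticommute, so $h^2=4\lambda^2$ with $\lambda=(b^2+J^2A^2/4)^{1/2}$. Hence $K^{\pm1}=\cosh2\beta\lambda\pm(h/2\lambda)\sinh2\beta\lambda$. Define the functions of $A$

$$
f=\cosh2\beta\lambda+\frac b\lambda\sinh2\beta\lambda,\qquad g=\frac{JA}{2\lambda f}\sinh2\beta\lambda .
$$

Then $K_{ee}=f_{ee}$ and $(K^{-1})_{oo}=f_{oo}$. Both diagonal blocks of $\widetilde K$ are therefore blocks of $1/f$, and its lower left block is a block of $g$.

Far from the ends of a long chain we may replace $A$ by $2\cos k$. The entries of $M$ converge to those of a Toeplitz matrix $M^\infty$, given by Eq. (5) with the Fourier coefficients of $1/f$ and $g$. These coefficients decay exponentially.

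We now sum a row of $M^\infty$. The even distances give the Fourier series of $e^{2\beta b}/f$ at $k=\pi/2$, which equals $1$. For the odd distances, write $g=2\sum_{r\ge0}g_{2r+1}\cos(2r+1)k$ and use

$$
\frac1\pi\int_0^\pi\frac{\cos(2r+1)k}{\cos k}\,dk=(-1)^r .
$$

Their contribution is $-\pi^{-1}e^{2\beta b}\int_0^\pi (g/\cos k)\,dk=-W$. Thus

$$
\sum_mM^\infty_{lm}=1-W. \tag{6}
$$

If $W>1$, the indicator vector $x$ of a long interval has $x\cdot M^\infty x<0$. Long chains are then NPT.

For a block $I$ of the infinite chain we must keep $B$, since the other spins are traced out. The field multiplies $K$ by $e^{2\beta B}$, which changes $M^\infty$ only by a diagonal congruence. The reduced state is a free-fermion state whose correlation matrix $\mathcal C_I$ is the restriction of $\mathcal C=K(1+K)^{-1}$ to $I$. So Eq. (5) applies with $K_I=\mathcal C_I(1-\mathcal C_I)^{-1}$. Block multiplication gives

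$$
(1+\widetilde K)^{-1}=\Xi:=\begin{pmatrix}\mathcal C_{ee}&\mathcal C_{eo}\\-\mathcal C_{oe}&1-\mathcal C_{oo}\end{pmatrix},
$$

and likewise $(1+\widetilde K_I)^{-1}$ is the restriction $\Xi_I$. The symmetric part of $\Xi$ is bounded below by a positive constant. The inverses $\Xi_I^{-1}$ are therefore uniformly bounded and converge strongly to $\Xi^{-1}$ as $I$ grows. Hence $\widetilde K_I\to\widetilde K$ entrywise, and long blocks are NPT.

Finally, put $y=2\beta\lambda_k$. The $b$-derivative of $e^{2\beta b}/(b+\lambda_k\coth y)$ has the sign of

$$
(y\coth y-1)+\frac b{\lambda_k}\left[y-(y\coth y)'\right].
$$

This is positive, because $y\coth y=1+2\sum_{n\ge1}y^2/(y^2+\pi^2n^2)$ has derivative at most $2y/3$. So $W$ and $T_*$ increase with $b$. This proves Result 1(a).

*Symbols and polymer sums* – We return to a general graph and prepare the proof of separability. Introduce commuting variables with $x_l^2=y_l^2=0$, as in the nilpotent description of entanglement in [15]. The symbol of an operator $O$ is

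$$
\mathcal S(O)=\sum_{S,S'}\langle S|O|S'\rangle\,x^Sy^{S'},\qquad x^S=\prod_{l\in S}x_l .
$$

The norm of a polynomial is the sum of the absolute values of its coefficients. It is submultiplicative.

The identity has symbol $e^{x\cdot y}$. Multiplying $O$ by $a_l^\dagger$ on the left, or by $a_l$ on the right, multiplies its symbol by $x_l$ or $y_l$. Partial transposition exchanges $x_l$ and $y_l$ at odd sites.

The product vector $|z\rangle=\bigotimes_l(|0\rangle+z_l|1\rangle)$ gives $\mathcal S(|z\rangle\langle z|)=e^{z\cdot x+\bar z\cdot y}$. Call a symbol *classical* if it is a positive multiple of $\mathbb E\,e^{z\cdot x+\bar z\cdot y}$ for a random vector $z$ with finite moments. An operator with a classical symbol is fully separable. A product of classical symbols is classical, as one sees by adding independent random vectors. If $Q\ge0$, then $e^{x\cdot Qy}$ is classical, with $z$ a complex Gaussian vector of covariance $Q$.

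Our parameters are

$$
t(\beta)=\frac J{4b}\left(e^{2\beta b}-1\right),\qquad t(\beta_1)=t_1:=50D^2,\qquad \delta=J\left(\beta_1+\frac1b\right).
$$

The middle equation defines $\beta_1$. Note that $\delta=O\big((J/b)\ln(b/J)\big)$ tends to zero as $b/J\to\infty$. Constants $C$ never depend on the size of the graph, on $\beta$ or on $b/J$.

A family $a=(a_Y)$, indexed by nonempty connected sets of sites, is called *small* if, for each fixed $\mu\ge1$,

$$
\|a\|_\mu:=\max_l\sum_{Y\ni l}\|a_Y\|\,\mu^{|Y|}\le C_\mu\delta
$$

once $\delta$ is small enough. Only finitely many values of $\mu$, depending on $D$, will be needed. Multiplication by $C^{|Y|}$ preserves smallness.

Let $\mathcal T(Y_1,\dots,Y_n)$ count the spanning trees of the graph that joins overlapping sets, and put

$$
\hat a_X=\sum_{n\ge1}\frac1{n!}\sum_{Y_1\cup\dots\cup Y_n=X}\mathcal T(Y_1,\dots,Y_n)\prod_j\|a_{Y_j}\| .
$$

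If $\|a\|_{e\mu}\le1$, then $\|\hat a\|_\mu\le\|a\|_{e\mu}$. To see this, root each tree at a set containing the given site, and give each vertex $Y$ the weight $\|a_Y\|\mu^{|Y|}$. The sum $G_d(Y)$ over trees of depth at most $d$ rooted at $Y$ obeys

$$
G_{d+1}(Y)\le\|a_Y\|\mu^{|Y|}\exp\sum_{Y'\cap Y\ne\emptyset}G_d(Y').
$$

Induction gives $G_d(Y)\le\|a_Y\|(e\mu)^{|Y|}$, as required.

Write $\mathcal Z(p)$ for the sum of $\prod_Xp_X$ over all collections of pairwise disjoint sets, the empty collection contributing $1$. The tree bound has two standard consequences.

**(E)** If $a$ is small and its members commute, then $\exp\sum_Ya_Y=\mathcal Z(q)$ with $q$ small. The same holds for a time-ordered exponential of operators $a_Y(\tau)$ acting on $Y$, if their integrated norms form a small family. Indeed, group each term of the exponential series into connected components. The components factorize, and $\|q_X\|\le\hat a_X$.

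**(L)** If $p$ is small and its members commute, then $\mathcal Z(p)=\exp\sum_Y\varphi_Y$ with $\varphi$ small. Indeed, the Mayer series for $\ln\mathcal Z(p)$ is $\sum_n\frac1{n!}\sum\omega(X_1,\dots,X_n)\prod_jp_{X_j}$, where the integers $\omega$ satisfy Penrose's bound $|\omega|\le\mathcal T$ [16]. Grouping terms by their union gives $\|\varphi_Y\|\le\hat p_Y$.

In both cases the new term indexed by a set involves only old terms indexed by its subsets. In (L), real numbers $p_X$ give $\mathcal Z(p)>0$. Positivity of such expansions is also used in [17] to prove separability at high temperature.

*Expansion of the thermal state* – Let $\beta$ be any complex number within distance $1/b$ of $[0,\beta_1]$. For real $\beta$, the operator

$$
\tilde\rho=e^{\beta H_0/2}e^{-\beta H}e^{\beta H_0/2}
$$

is fully separable exactly when $\rho$ is. It is not close to the identity, because pair creation is amplified to order $t$. We remove this part exactly, in the spirit of the exponential ansatz of [18]. Set

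$$
R(\tau)=e^{t(2\tau)P}e^{\tau H_0}e^{-\tau H}.
$$

Since $e^{\tau H_0}Pe^{-\tau H_0}=e^{4b\tau}P$ and $\partial_\tau t(2\tau)=Je^{4b\tau}$, the term proportional to $P$ cancels from the derivative:

$$
\partial_\tau R=-e^{t(2\tau)P}\left(Je^{-4b\tau}P^\dagger+H_z\right)e^{-t(2\tau)P}R . \tag{7}
$$

The matrices $H$ and $H_0$ are real and symmetric. With $t=t(\beta)$ and $R=R(\beta/2)$, we therefore have

$$
\tilde\rho=e^{-tP}RR^{\mathsf T}e^{-tP^\dagger}. \tag{8}
$$

The terms of $P$ commute. The contribution of one edge to the generator in Eq. (7) thus acts only on that edge and its neighbouring sites, at most $2D$ spins. On the segment from $0$ to $\beta/2$, both $t(2\tau)$ and $e^{-4b\tau}$ are bounded, so this contribution has integrated norm at most $C\delta$. The product $RR^{\mathsf T}$ is a time-ordered exponential of these terms and their transposes. By (E), $RR^{\mathsf T}=\mathcal Z(O)$ for a small family of operators $O_X$ acting on $X$.

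Taking symbols, $\mathcal S(RR^{\mathsf T})=e^{x\cdot y}\mathcal Z(p)$, where

$$
p_X=\mathcal S(O_X)\prod_{l\in X}(1-x_ly_l),\qquad \|p_X\|\le8^{|X|}\|O_X\|,
$$

and $\mathcal S(O_X)$ is computed on the sites of $X$ alone. The outer factors in Eq. (8) multiply the symbol by $\exp[-t\sum_{\langle lm\rangle}(x_lx_m+y_ly_m)]$. Applying (L) and transposing the odd sites gives

$$
\mathcal S(\tilde\rho^\Gamma)=\exp\Big[x\cdot(1-tA)y+\sum_Y\varphi_Y\Big],
$$

where $A$ is the adjacency matrix and $\varphi$ is small.

Each $O_X$ conserves $\sum_l(-1)^ln_l$. After the transposition, every monomial in $\varphi_Y$ therefore has equal degrees in $x$ and $y$. Separate the constant term, the bilinear terms, and the remainder $\eta_Y$. The bilinear terms are identified by Eq. (4), and we obtain

$$
\mathcal S(\tilde\rho^\Gamma)=\langle\emptyset|\tilde\rho|\emptyset\rangle\exp\Big[x\cdot My+\sum_Y\eta_Y\Big],\qquad M=1-tA+E. \tag{9}
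$$

Here $\eta$ is small and contains only monomials $x^Sy^{S'}$ with $S,S'\subseteq Y$ and $|S|=|S'|\ge2$. The matrix $E$ is symmetric and analytic in $\beta$. With $d(l,m)$ the graph distance,

$$
\max_l\sum_m|E_{lm}|\,\mu^{d(l,m)}\le C_\mu\delta . \tag{10}
$$

*The separable decomposition* – We now prove the central claim: **if $0\le\beta\le\beta_1$ and $M\ge0$, then $\rho$ is fully separable.**

Without $\eta$ this would follow from Eq. (9) with a Gaussian $z$. The difficulty is that $M$ is singular at the transition, so there seems to be no room for any perturbation. The way out is the identity $x_lx_m=-\frac12(x_l-x_m)^2$. It lets us express $\eta$ through differences, on which $M$ remains uniformly positive. There are three steps.

First, put $\kappa=4D$ and $s=1/(8D)$. We find a positive vector $v$, with $v_l\le\kappa v_m$ for all neighbours $l,m$, such that for all real vectors $x$

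$$
x\cdot Mx\ge s\sum_\alpha u_\alpha(x)^2,\qquad u_\alpha(x)=\sqrt{v_lv_m}\left(\frac{x_l}{v_l}-\frac{x_m}{v_m}\right). \tag{11}
$$

The sum runs over edges $\alpha=\langle lm\rangle$, each with a fixed orientation.

If $t\le1/(2D)$, then $M\ge1/4$ and $v_l=1$ works. Suppose $t>1/(2D)$. Since $M\ge0$, we have $t\|A\|\le1+C\delta\le3/2$, so $(1-tA/2)^{-1}$ has nonnegative entries. Let $\mathcal K$ be the cone of nonnegative vectors with $v_l\le\kappa v_m$ for all neighbours. If $r\ge0$, then $v=(1-tA/2)^{-1}r$ satisfies $v\ge tAv/2$ entrywise, so $v\in\mathcal K$.

Conversely, a nonzero $v\in\mathcal K$ is strictly positive. It satisfies $(tAv/2)_l\ge v_l/\kappa^2$, and $|(Ev)_l|\le C\delta v_l$ by Eq. (10). Hence $r=(tA/2-E)v$ is strictly positive. Brouwer's theorem on $\{v\in\mathcal K:\sum_lv_l=1\}$ now gives a vector with

$$
(1-tA/2)^{-1}(tA/2-E)v=\nu v,\qquad\nu>0 .
$$

For this vector $Mv=(\nu^{-1}-1)r$. Since $v\cdot Mv\ge0$, all entries of $Mv$ are nonnegative.

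With $\hat x_l=x_l/v_l$ we have the identity

$$
x\cdot Mx=\sum_l(Mv)_lv_l\hat x_l^2-\sum_{l<m}M_{lm}v_lv_m(\hat x_l-\hat x_m)^2 . \tag{12}
$$

The first sum is nonnegative, and the term $-tA$ of $M$ contributes $t\sum_\alpha u_\alpha^2$ to the second. To bound the contribution of $E$, choose a shortest path for each pair $l,m$. If its length is $d$, then

$$
v_lv_m(\hat x_l-\hat x_m)^2\le d\,\kappa^{2d}\sum_{\alpha\in\text{path}}u_\alpha^2 .
$$

An edge lies on at most $(D+1)^{2d}$ chosen paths of length $d$. Equation (10), with $\mu=2\kappa^2(D+1)^2$, bounds the contribution of $E$ by $C\delta\sum_\alpha u_\alpha^2$. Thus $x\cdot Mx\ge(t-C\delta)\sum_\alpha u_\alpha^2$, which proves Eq. (11).

Second, return to the nilpotent variables and write $u_\alpha=u_\alpha(x)$ and $\bar u_\alpha=u_\alpha(y)$. They satisfy $u_\alpha^3=\bar u_\alpha^3=0$. Let $S\subseteq Y$ have $n\ge2$ sites. List them as $l_1,\dots,l_n$ in depth-first order along a spanning tree of $Y$. The tree distances $d_j$ from $l_{j-1}$ to $l_j$ then sum to at most $2|Y|$. Nilpotency gives

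$$
x^S=-\tfrac12v_{l_1}v_{l_2}(\hat x_{l_1}-\hat x_{l_2})^2\prod_{j=3}^nv_{l_j}(\hat x_{l_j}-\hat x_{l_{j-1}}).
$$

Each difference, with its factor of $v$, is a linear combination of the $u_\alpha$ along a tree path. Its coefficients have total size at most $d_j\kappa^{d_j}\le(2\kappa)^{d_j}$. So $x^S$ is a polynomial in the $u_\alpha$ of edges inside $Y$, of norm at most $(2\kappa)^{4|Y|}$. Use the same polynomial in $\bar u$ for $y^S$.

In this way $\eta$ becomes a small family of polynomials in $u,\bar u$. We treat these as independent commuting variables, subject only to $u_\alpha^3=\bar u_\alpha^3=0$. Any identity obtained remains true on substituting $u_\alpha(x)$ and $u_\alpha(y)$.

The sum $\sum_Y\eta_Y$ is real and symmetric under $x\leftrightarrow y$. After symmetrizing, we may assume the same of each $\eta_Y$. By (E),

$$
\exp\sum_Y\eta_Y=\mathcal Z(q),
$$

where $q$ is small. Each $q_X$ is real, is symmetric under $u\leftrightarrow\bar u$, and involves only edges inside $X$.

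Third, let $\xi$ be a centred, rotation-invariant complex Gaussian variable with $\mathbb E|\xi|^2=s$. Then $\mathbb E\,e^{\xi u+\bar\xi\bar u}=e^{su\bar u}$. For $0\le i,j\le2$ there are bounded functions $\chi_{ij}$ such that

$$
\mathbb E\left[\chi_{ij}(\xi)\,e^{\xi u+\bar\xi\bar u}\right]=u^i\bar u^je^{su\bar u}. \tag{13}
$$

Take $\chi_{00}=1$. For the other indices, Eq. (13) prescribes nine moments of $\chi_{ij}$. The nine functions $\xi^m\bar\xi^n$ with $0\le m,n\le2$, cut off to the unit disc, have an invertible Gram matrix. So there is a unique solution in their span. Uniqueness gives $\chi_{ji}=\overline{\chi_{ij}}$, and the bound on these functions depends only on $D$.

Take an independent copy $\xi_\alpha$ for each edge. In each monomial of $q_X$, replace $u_\alpha^i\bar u_\alpha^j$ by $\chi_{ij}(\xi_\alpha)$, and call the result $q_X^\sharp(\xi)$. These are real numbers with $|q_X^\sharp|\le C^{|X|}\|q_X\|$ for every $\xi$. By (L), the bounded function $\psi(\xi)=\mathcal Z(q^\sharp(\xi))$ is strictly positive.

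Disjoint sets of sites involve disjoint sets of edges. Independence and Eq. (13) therefore give

$$
\exp\Big[s\sum_\alpha u_\alpha\bar u_\alpha+\sum_Y\eta_Y\Big]=\mathbb E\Big[\psi(\xi)\exp\sum_\alpha(\xi_\alpha u_\alpha+\bar\xi_\alpha\bar u_\alpha)\Big].
$$

The forms $u_\alpha$ have real coefficients, so this symbol is classical. The remaining factor in Eq. (9) is $\exp[x\cdot My-s\sum_\alpha u_\alpha\bar u_\alpha]$, which is classical by Eq. (11). Hence $\tilde\rho^\Gamma$ is fully separable, and so is $\rho$. This proves the claim.

*The critical temperature* – We next show that $M$ loses positivity exactly once in $[0,\beta_1]$. At $\beta=0$ we have $M=1$. At $\beta_1$ its lowest eigenvalue is at most $1-t_1+C\delta<0$.

Cauchy's estimate and Eq. (10) give $\|\partial_\beta E\|\le C\delta b$, while $\partial_\beta t\ge2bt$. A unit vector $x$ in the kernel of $M$ satisfies $t\,x\cdot Ax=1+x\cdot Ex$. Hence

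$$
x\cdot(\partial_\beta M)x\le-2b(1-C\delta)+C\delta b<0 .
$$

At each of its zeros the lowest eigenvalue thus passes strictly from positive to negative values, so it has exactly one zero $\beta_c$. The state is fully separable for $\beta\le\beta_c$ and NPT for $\beta_c<\beta\le\beta_1$.

For $\beta>\beta_1$ we compare free energies, writing $F(H)=-T\ln\mathrm{Tr}\,e^{-\beta H}$. Put $H_{\rm cl}=H_0+H_z$ and $H_{\rm cl}'=H_{\rm cl}-JD\sum_ln_l$. In both classical models, changing $n_l$ from $0$ to $1$ costs at least $2b-JD(1+|\gamma|)$. Both Gibbs states therefore have

$$
\langle n_l\rangle\le e^{-2b\beta_1+C\delta}\le\bar n:=\frac J{2bt_1}.
$$

Suppose that $\rho^\Gamma\ge0$. Then the reduced state of every edge has a positive partial transpose, which implies $2|\langle a_l^\dagger a_m^\dagger\rangle|\le\langle n_l+n_m\rangle$. So $\langle H\rangle\ge\langle H'_{\rm cl}\rangle$ in the state $\rho$. Two applications of the Gibbs variational principle give

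$$
F(H)\ge F(H_{\rm cl}')\ge F(H_{\rm cl})-JDN\bar n=F(H_{\rm cl})-\frac{NJ^2}{100Db}. \tag{14}
$$

For an upper bound, choose a maximal set of disjoint edges. It has at least $N/(4D)$ members. Start from the Gibbs state of $H_{\rm cl}$, and on each chosen edge rotate the span of $|00\rangle$ and $|11\rangle$ by the angle $\theta=J/(10b)$. This leaves the entropy unchanged.

With the appropriate sense of rotation, the pair term on each chosen edge has expectation at most $-J(1-2\bar n)\sin2\theta\le-J\theta$. Pair terms on other edges have zero expectation by parity. Each chosen pair flips with probability at most $\theta^2$, and a flip changes $H_{\rm cl}$ by at most $4b+2|\gamma|JD\le5b$. The energy change per chosen edge is thus at most $-J\theta+5b\theta^2=-J^2/(20b)$, and

$$
F(H)\le F(H_{\rm cl})-\frac{NJ^2}{80Db}.
$$

This contradicts Eq. (14). So $\rho$ is NPT for all $\beta>\beta_1$, and Result 2 holds with $T_c=1/\beta_c$.

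It remains to prove Result 1(b), for which $D=2$ and $\gamma=0$. For a chain on sites $1,\dots,N$, the term $\varphi_Y$ is the same as on the infinite chain unless $Y$ contains an end site. Hence $M^\infty=1-tA+E^\infty$ for $\beta\le\beta_1$, with $E^\infty$ obeying Eq. (10). Smallness with $\mu=4$ also gives

$$
|M_{lm}-M^\infty_{lm}|\le C\delta\left(2^{-l-m}+2^{-l'-m'}\right),\qquad l'=N+1-l,\quad m'=N+1-m. \tag{15}
$$

By Eq. (6), $W=2t+O(\delta)$ in this range. So $W>1$ at $\beta_1$, and $T\ge T_*$ implies $\beta<\beta_1$.

Let $T\ge T_*$. If $t\le1/4$, then $M\ge1/4$. Otherwise, extend a real vector $x$ by zero outside the chain and put $\|\nabla x\|^2=\sum_{l\in\mathbb Z}(x_{l+1}-x_l)^2$. The row sums of $M^\infty$ equal $1-W\ge0$. Equation (12) with $v_l=1$, and the estimate following it, give

$$
x\cdot M^\infty x\ge(t-C\delta)\|\nabla x\|^2 .
$$

Since $x_l^2\le\min(l,l')\|\nabla x\|^2$, Eq. (15) changes this quadratic form by at most $C\delta\|\nabla x\|^2$. Thus $M\ge0$ for every $N$, and every open chain is fully separable, whatever the value of $B$. Blocks of the infinite chain are limits of reduced states of these chains, so they are fully separable too. This completes the proof.

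*Conclusions* – For $b\ge c_0J$, the equation $W=1$ is the exact boundary of the entangled region of the infinite XX chain. We know of no earlier exact full-separability temperature for an infinite spin chain whose interaction terms do not commute.

This answers the question raised in [3]. The enhancement by the staggered field seen there at $T=0$ persists at positive temperature. For every $b$, entanglement survives in any uniform field when $0<T<T_*(b)$, even where the ground state is a product state. The temperature $T_*(b)$ rises with $b$, and $W=2t+O(\delta)$ gives

$$
\frac{2b}{T_*}=\ln\frac{2b}J+O\!\left(\frac Jb\ln\frac bJ\right),
$$

so it grows without bound. Result 2 shows that an exact criterion also exists in higher dimensions and for the Heisenberg interaction. There the $N\times N$ matrix $M$ locates the transition in place of the integral (2).

Exactness has been proved only for strong fields. We have not estimated $c_0$, and this proof would give a very large value. Some restriction on $b$ appears to be necessary. At $b=0$, Eq. (2) gives $T_*\approx1.66J$. In our units, the numerical results of [5] for a ring of eight spins place the partial-transpose threshold at $1.66J$ but detect entanglement up to about $1.7J$; see also [6]. The smallest field at which $W=1$ is the exact boundary remains to be found.

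---

**References**

[1] J. Anders and A. Winter, *Entanglement and separability of quantum harmonic oscillator systems at finite temperature*, arXiv:0705.3026.

[2] A. Kay, *Arboreal bound entanglement*, arXiv:1008.2316.

[3] J. Hide, W. Son, I. Lawrie and V. Vedral, *Witnessing macroscopic entanglement in a staggered magnetic field*, arXiv:quant-ph/0701013.

[4] J. Hide, Y. Nakata and M. Murao, *Entanglement and the interplay between staggered fields and couplings*, arXiv:1201.4251.

[5] G. Tóth, C. Knapp, O. Gühne and H. J. Briegel, *Optimal spin squeezing inequalities detect bound entanglement in spin models*, arXiv:quant-ph/0702219.

[6] J. Mathé, A. Usui, O. Gühne and G. Vitagliano, *Structure-factor witnesses of thermal entanglement: exact optimal covariance criteria for the XY chain*, arXiv:2611.33284.

[7] A. Bakshi, A. Liu, A. Moitra and E. Tang, *High-temperature Gibbs states are unentangled and efficiently preparable*, arXiv:2403.16850.

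[8] H. Putterman, A. Zlokapa and J. Cotler, *When quantum thermal states look classical*, arXiv:2607.28536.

[9] B. T. Kiani, *Sharp universal death of entanglement threshold for Pauli Hamiltonians*, arXiv:2609.30149.

[10] A. Bakshi, A. Moitra and X. Tan, *Algorithmic aspects of the Fermi–Hubbard model*, arXiv:2604.08408.

[11] T. Kuwahara and N. Hatano, Phys. Rev. A **83**, 062311 (2011).

[12] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996).

[13] R. Rossignoli and N. Canosa, *Global thermal entanglement in n-qubit systems*, arXiv:1312.7370.

[14] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16**, 407 (1961).

[15] A. Mandilara, V. M. Akulin, A. V. Smilga and L. Viola, Phys. Rev. A **74**, 022331 (2006).

[16] O. Penrose, in *Statistical Mechanics: Foundations and Applications*, ed. T. Bak (Benjamin, 1967); R. Fernández and A. Procacci, Commun. Math. Phys. **274**, 123 (2007).

[17] A. D. Kim, T. H. Yang and J. Y. Lee, *High-temperature Gibbs states are uniformly Markovian and trivial*, arXiv:2611.26626.

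[18] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).
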